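\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\poi}{\mathrm{Poi}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\cH}{\mathcal H}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\region}[1]{\medskip\noindent{\em #1}}

\begin{document}

\begin{center}
{\Large\bf The Giant Component of the Poisson Cloning Model\\[2mm]
Without the Cut-Off Line}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Kim determined the size of the largest component of his
Poisson cloning model near the phase transition, with exponential tail bounds. He also
showed that what remains after the giant component has been found is again a Poisson
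cloning model. We give a short proof of this theorem. The supercritical bounds come from
one exact supermartingale indexed by whole components, and the duality comes from writing
the law of the number of remaining edges as a mixture. We also reprove Kim's equivalence
between the cloning model and the binomial random hypergraph, with a smaller constant.

\section{Introduction}

Let $\ell_1$ and $\ell_2$ be the numbers of vertices in the largest and second largest
components of a graph. Erd\H{o}s and R\'enyi \cite{ER} discovered that in $G(n,p)$ the
order of $\ell_1$ changes when the mean degree $\gl=p(n-1)$ passes $1$. For fixed $\gl<1$
it is logarithmic. For fixed $\gl>1$ it is about $\theta_\gl n$, where $\theta_\gl$ is the
positive root of $1-\theta=e^{-\gl\theta}$. Bollob\'as \cite{Bol} and {\L}uczak \cite{Luc}
showed that the change takes place in the window $|\gl-1|=O(n^{-1/3})$. Kim \cite{Kim}
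obtained exponential tail bounds on both sides of this window by way of a new model.

\head{The Poisson cloning model.}
In $G_{PC}(n,p)$ the vertices receive independent $\poi(\gl)$ numbers of clones, and the
clones are paired at random to form the edges. Taking $\gl=p\binom{n-1}{k-1}$ and groups of
$k$ clones gives $H_{PC}(n,p;k)$. The first theorem of \cite{Kim} compares this with the
binomial $k$-uniform hypergraph $H(n,p;k)$.

\begin{thm}\label{equiv}
Fix $k\ge2$, let $p=\Theta(n^{1-k})$, and put
$c_0=k^{1/2}\exp\big(\frac pn\binom k2\binom nk+\frac{p^2}2\binom nk\big)$.
There are $c_1=c_0+O(1/n)$ and $c_2=(kc_0)^{1/k}+o(1)$ such that every family $\cH$ of
simple $k$-uniform hypergraphs satisfies
\[
c_1\Pr[H_{PC}(n,p;k)\in\cH]\le\Pr[H(n,p;k)\in\cH]
\le c_2\big(\Pr[H_{PC}(n,p;k)\in\cH]^{1/k}+e^{-n}\big).
\]
\end{thm}

\noindent The constant $c_2$ of \cite[Theorem 1.1]{Kim} is larger by the factor
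$(\frac k{k-1})^{1-1/k}$.

\head{The emergence of the giant component.}
Our main subject is Theorem 1.4 of \cite{Kim}. As in that paper, a hypothesis $a\ll b$
means that $a/b$ is below a suitable absolute constant. Except in Theorem \ref{equiv} and
its proof, and inside the window, all implied constants are absolute. Write
\[
\delta(x)=x-1-\log x,\qquad
h_c(\eps)=\frac{\log(\eps^3n)-2.5\log\log(\eps^3n)+c}{\delta(1-\eps)} .
\]

\begin{thm}\label{main}
The following hold for $G_{PC}(n,p)$, where $\gl=p(n-1)$.

\smallskip\noindent{\rm Supercritical phase.}
Let $\gl=1+\eps$ with $n^{-1/3}\ll\eps\ll1$, and let $1\ll\alpha\ll(\eps^3n)^{1/2}$. Put
$\theta=\theta_\gl$ and $\mu=(1-\theta)\gl$. The graph is a vertex disjoint union of
graphs $S$, $C$ and $G$, with $C$ connected, and there is a random variable $\gl^*$, such
that with probability $1-e^{-\Omega(\alpha^2)}$
\begin{gather*}
|S|\le\alpha^2/\eps^2,\qquad \big||C|-\theta n\big|\le\alpha(n/\eps)^{1/2},\\
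|n^*-(1-\theta)n|\le\alpha(n/\eps)^{1/2},\qquad |\gl^*-\mu|\le\alpha(\eps n)^{-1/2},
\end{gather*}
where $n^*=|G|$. On this event the law of $G$, given $S$, $C$ and $\gl^*$, is exactly
that of $G_{PC}(n^*,p^*)$ with $p^*(n^*-1)=\gl^*$.

\smallskip\noindent{\rm Subcritical phase.}
Let $\gl=1-\eps$ with $n^{-1/3}\ll\eps\ll1$. For all $c>0$,
\begin{equation}\label{tails}
\Pr[\ell_1\ge h_c(\eps)]\le2e^{-\Omega(c)},\qquad
\Pr[\ell_1\le h_{-c}(\eps)]\le2e^{-\Omega(e^c)} .
\end{equation}

\noindent{\rm Inside the window.}
If $|\gl-1|=O(n^{-1/3})$, then $\ell_1=\Theta(n^{2/3})$ in probability. That is, both
$\ell_1/n^{2/3}$ and its reciprocal are tight.
\end{thm}

The last bound in \eqref{tails} is printed in \cite{Kim} as $2e^{-e^{\Omega(c)}}$. We state
it in the form reached in the proof there; Section \ref{closing} compares the two.
Corollary 1.5 of \cite{Kim} comes out of the same argument.

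\begin{cor}\label{cor}
The subcritical and window assertions hold for $G(n,p)$. Under the supercritical
hypotheses, $G(n,p)$ satisfies
\begin{equation}\label{gauss}
\Pr\big[\,|\ell_1-\theta n|\ge\alpha(n/\eps)^{1/2}\big]\le2e^{-\Omega(\alpha^2)} .
\end{equation}
If also $c$ is constant and $\eps^3n\to\infty$, then \eqref{tails} holds with $\ell_2$
and $\eps^*=1-\mu$ in place of $\ell_1$ and $\eps$.
\end{cor}

\head{Earlier proofs.}
Kim generates the pairing by his cut-off line algorithm. He proves uniform concentration
for the position of the line and for two further processes, and controls the restarts with
a secondary stack. The subcritical phase takes an iteration and an auxiliary branching
process. We know of no other proof of the whole theorem.

Parts of Corollary \ref{cor} have other proofs, most of which follow the exploration of
Karp \cite{Karp} step by step. Nachmias and Peres \cite{NP}, Janson and Luczak \cite{JL},
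and Bollob\'as and Riordan \cite{BR1} give short proofs of first order asymptotics. The
limiting fluctuations are treated in \cite{BR2,CLL}. None of these gives the exponential
bound \eqref{gauss}. Bollob\'as and Riordan \cite{BR3} prove that bound, also for
hypergraphs, by approximating the exploration walk by a deterministic curve plus a
martingale.

The work closest to ours is that of R\'ath \cite{Rath}. He compares the laws of the
component of one vertex in $G(n,p)$ and in $G(n+j,p)$. From this he derives susceptibility
estimates and, for fixed $\gl>1$, the central limit theorem for the giant component.
Related Wald identities and martingales for epidemics are due to Ball \cite{Ball} and to
Picard and Lef\`evre \cite{PL}.

\head{The present proof.}
We reverse Kim's order and work first in a multigraph with independent edges. No event is
more than twice as likely in the cloning model as in this multigraph. There we multiply
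R\'ath's likelihood ratios over successive components. The product is a supermartingale
and an explicit function of the component sizes. Three applications of the maximal
inequality then bound $S$ and locate $C$, with no walk to approximate and no restarts to
correct for. The duality is a separate calculation which involves no process.

Section \ref{model} defines the models and proves Theorem \ref{equiv}, which is not needed
afterwards. Section \ref{dual} contains the duality and Section \ref{process} the main
lemma. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{giant}. No
result of \cite{Kim} is used. The applications there to cores and to $k$-SAT are not
treated here.

\section{The Poisson Cloning Model}\label{model}

Let $V=\{1,\dots,n\}$ and $P(x,i)=\Pr[\poi(x)=i]$. Independent $\poi(\gl)$ numbers of
clones are obtained by taking $N\sim\poi(\gl n)$ clones and giving them independent uniform
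labels in $V$. The labels are exchangeable, so we may form the edges from consecutive
blocks of $k$ clones. If $k\nmid N$, the result does not count as a simple $k$-uniform
hypergraph in Theorem \ref{equiv}.

For Theorem \ref{main} one needs a rule for odd $N$, and \cite{Kim} leaves the choice open.
We take the uniform pairing of \cite[Example 2.1]{Kim}. The special loop formed by the
unpaired clone has no effect on components, and we do not record it, either in
$G_{PC}(n,p)$ or in $G_{PC}(n^*,p^*)$. The theorem also holds for the model conditioned on
even $N$, where no rule is involved; see Section \ref{closing}.

Call a pair of independent uniform vertices a {\em random edge}. Thus $G_{PC}(n,p)$, which
we also write $\PC(n,\gl)$, consists of $\lfloor N/2\rfloor$ independent random edges. Let
$M(n,\gl)$ consist of $\poi(\gl n/2)$ independent random edges. Its edge multiplicities are
independent Poisson variables, with mean $\gl/n$ for a pair of distinct vertices and
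$\gl/(2n)$ for a loop. Its underlying simple graph is $G(n,1-e^{-\gl/n})$.

\begin{lem}\label{dom}
For every family $\mathcal G$ of multigraphs,
$\Pr[\PC(n,\gl)\in\mathcal G]\le2\Pr[M(n,\gl)\in\mathcal G]$.
\end{lem}

\begin{proof}
The models agree once the number of edges is given. Put $\nu=\gl n/2$, and for $i\ge0$ let
$a=\lfloor i/2\rfloor$ and $b=\lceil i/2\rceil$. Then
\[
P(\nu,a)P(\nu,b)=P(2\nu,i)\binom ia2^{-i}=P(2\nu,i)\binom{2b}b4^{-b}.
\]
We have $\binom{2b}b4^{-b}\ge P(\nu,b)$. This is clear for $b=0$, and for $b\ge1$ the left
side is at least $(4b)^{-1/2}$ while the right side is at most $(2\pi b)^{-1/2}$. Hence
$P(2\nu,i)\le P(\nu,a)$. Each $a$ arises from two values of $i$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{equiv}]
Like Kim, we start from the likelihood ratio. We absorb its error terms into a shifted
mean $\sigma$. Put $D=\binom nk$ and $\nu=pD=\Theta(n)$, and define $\sigma>0$ by
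$\sigma^{k-1}=\nu^{k-1}(1-p)k!D/n^k$. Then
\begin{equation}\label{shift}
0\le(k-1)(\nu-\sigma)=\tfrac\nu n\tbinom k2+p\nu+O(1/n)=O(1).
\end{equation}
Let $R(m)=e^{-\sigma}(e\sigma/m)^m$ and $a(m)=m!(e/m)^m$, with $R(0)=e^{-\sigma}$ and
$a(0)=1$. The function $R$ increases up to $R(\sigma)=1$ and then decreases. The
probabilities of a given simple hypergraph with $m$ edges in the two models have ratio
\[
w(m)=\frac{P(k\nu,km)\,m!\,(k!/n^k)^m}{p^m(1-p)^{D-m}}
=\frac{e^{(k-1)\sigma-k\nu}}{(1-p)^{D}}\cdot\frac{a(m)}{a(km)}\cdot R(m)^{k-1}.
\]
By \eqref{shift} the first factor is $(1+O(1/n))k^{1/2}/c_0$. In Stirling's formula
$a(m)/\sqrt{2\pi m}=1+O(1/m)$ is decreasing, so the second factor lies between $k^{-1/2}$
and $k^{-1/2}(1+O(\frac1{m+1}))$. Since $R(m)=e^{-\Omega(n)}$ for $m\le\sigma/2$, we get for
all $m$
\begin{equation}\label{ratio}
(1-O(1/n))R(m)^{k-1}\le c_0w(m)\le1+O(1/n).
\end{equation}
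The upper bound is the first inequality of the theorem.

Let $Y\sim\mathrm{Bin}(D,p)$ count the edges of $H=H(n,p;k)$. We claim that
\begin{equation}\label{weak}
\Pr[R(Y)\le s]\le(1+o(1))s+e^{-n}\qquad\text{uniformly in }0<s\le1 .
\end{equation}
Passing to subsequences, we may assume that $s=s(n)$ converges. If the limit is positive,
use the central limit theorem: $R(Y)$ tends in law to $e^{-Z^2/2}$ with $Z$ standard
normal, and $\Pr[|Z|\ge t]\le e^{-t^2/2}$.

Now let $s\to0$. If $b\le\sigma$ and $R(b)\le s$, Chernoff's bound gives
$\Pr[Y\le b]\le e^{-\nu}(e\nu/b)^b\le R(b)\le s$. For the other tail, let $b$ be the least
integer above $\sigma$ with $R(b)\le s$. As $-\log R(b)\le(b-\sigma)^2/(2\sigma)$, we have
$(b-\nu)/\sqrt n\to\infty$. If $b\ge n+2\nu$, then $\Pr[Y\ge b]\le e^{-b}E[e^Y]\le e^{-n}$.
Otherwise \eqref{shift} gives $\Pr[Y=b]\le\nu^be^{-\nu+pb}/b!=O(s/\sqrt n)$. From $b$ on,
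successive binomial probabilities have ratio at most $\nu/b$, so
$\Pr[Y\ge b]=O(s\sqrt n/(b-\nu))=o(s)$. This proves \eqref{weak}.

Let $u=\Pr[H\in\cH]-e^{-n}$, which we may assume positive. By \eqref{weak},
\[
E[R(Y)^{k-1};H\in\cH]\ge\int_0^1(k-1)s^{k-2}\big(u-(1+o(1))s\big)_+\,ds
=(1-o(1))\frac{u^k}k .
\]
By \eqref{ratio} the left side is at most $(c_0+o(1))\Pr[H_{PC}(n,p;k)\in\cH]$. As
$kc_0>1$, the second inequality follows.
\end{proof}

\section{The Duality Lemma}\label{dual}

\begin{lem}\label{duality}
Let $F$ be a multigraph with $m\ge1$ edges on a proper subset $W$ of $V$, and let
$n^*=n-|W|$. Condition $\PC(n,\gl)$ on the event that the edges meeting $W$ are exactly
those of $F$. Then the law of the multigraph on $V\setminus W$ is a mixture of the laws of
$\PC(n^*,\gl^*)$, $0<\gl^*\le\gl$.
\end{lem}

\begin{proof}
Given their number $J$, the remaining edges are independent random edges of
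$V\setminus W$. So only the law of $J$ matters. Put $x=\gl n^*$ and
$b_l(z)=z^{2l+1}/(2l+1)!$. Up to factors not depending on $l$,
\begin{align*}
\Pr[J=l]&\propto\Pr\big[\lfloor N/2\rfloor=l+m\big]\binom{l+m}m\Big(\frac{n^*}n\Big)^{2l}\\
&\propto b_l(x)\Big(1+\frac{\gl n}{2l+2m+1}\Big)\prod_{i=1}^{m-1}\frac1{2l+2i+1}.
\end{align*}
Consider the sequences $l\mapsto\int y^{2l+1}d\tau(y)$, where $\tau$ is a finite positive
measure on $[0,1]$. They include the positive constants and, for $i\ge1$, the sequence
$1/(2l+2i+1)=\int_0^1y^{2l+1}y^{2i-1}dy$. They are closed under sums, and also under
products (multiply independent variables). Hence $\Pr[J=l]=\int b_l(xy)\,d\tau(y)$ for some
such $\tau$.

Next, $\frac d{dw}\big(e^wb_l(w)\big)=e^{2w}\Pr[\lfloor\poi(w)/2\rfloor=l]$. Therefore
\[
\Pr[J=l]=\int\!\!\int_0^{xy}e^{2w-xy}\,\Pr\big[\lfloor\poi(w)/2\rfloor=l\big]\,dw\,d\tau(y).
\]
The weights are nonnegative, and summing over $l$ shows that their total is $1$. Take
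$\gl^*=w/n^*$.
\end{proof}

\section{The Component Process and Main Lemma}\label{process}

In this section $\gl>1$ and $\theta=\theta_\gl$. List the components of a multigraph on $V$
as $C_1,C_2,\dots$ in the order of their least vertices. Put $T_0=0$ and
$T_r=|C_1|+\dots+|C_r|$. Let $\rho$ be the first $r$ with $T_r>\theta n/2$. The
decomposition in Theorem \ref{main} is
\[
S=C_1\cup\dots\cup C_{\rho-1},\qquad C=C_\rho,\qquad G=C_{\rho+1}\cup C_{\rho+2}\cup\cdots.
\]
We work in $M(n,\gl)$. By independence of the edges, given $C_1,\dots,C_r$ the rest is a
copy of $M(u,\gl u/n)$ with $u=n-T_r$. For $\zeta$ a multiple of $1/n$ and an integer
$0\le t\le n$, define
\[
Z_\zeta(t)=e^{\gl\zeta t}\prod_{\substack{0\le i<t\\ i\notin\{T_0,T_1,\dots\}}}
\Big(1-\frac{\zeta n}{n-i}\Big).
\]

\begin{lem}\label{mart}
If $|\zeta|\le1/2$ and $\beta>0$, then
$\Pr[\max_{r\le\rho}Z_\zeta(T_r)\ge e^\beta]\le e^{-\beta}$.
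\end{lem}

\begin{proof}
Condition on $C_1,\dots,C_r$ with $r<\rho$. Put $u=n-T_r$ and $j=\zeta n$, so that
$u-j\ge1$. Let $\kappa_s$ be the probability that $s$ given vertices span a connected
subgraph of $M(n,\gl)$. The next component has $s$ vertices with probability
\[
f_u(s)=\binom{u-1}{s-1}\kappa_s\,e^{-\gl s(u-s)/n},
\]
and in that case
\[
Z_\zeta(T_{r+1})=Z_\zeta(T_r)\,e^{\gl js/n}\prod_{i=1}^{s-1}\frac{u-j-i}{u-i}
=Z_\zeta(T_r)\,\frac{f_{u-j}(s)}{f_u(s)} .
\]
The last equality is R\'ath's change of measure \cite[Lemma 2.1]{Rath}. Here $f_{u-j}$ is
the law of the size of a given vertex's component in $G(u-j,1-e^{-\gl/n})$, so
$\sum_{s\le u}f_{u-j}(s)\le1$. Thus $Z_\zeta(T_{r\wedge\rho})$ is a nonnegative
supermartingale starting at $1$, and the maximal inequality applies.
\end{proof}

The main lemma needs no further probability.

\begin{lem}[Main lemma]\label{mainlem}
Let $\theta\le1/5$, let $j$ be an integer with $(n/\theta)^{1/2}\le j\le\theta n/100$, and
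put $\beta=\theta j^2/n$. With probability at least $1-3e^{-\beta}$, the multigraph
$M(n,\gl)$ satisfies
\[
|S|\le256\beta/\theta^2\qquad\text{and}\qquad\big||S|+|C|-\theta n\big|\le8j .
\]
\end{lem}

\begin{proof}
Let $g(x)=-x^{-1}\log(1-x)=1+x/2+x^2/3+\cdots$. Then $g(\theta)=\gl\le2$ and $g'\ge1/2$.
Suppose $T_{r-1}<t\le T_r$ and $t\le n/4$. Comparison with an integral shows that
$\sum_{0\le i<t}n/(n-i)$ lies between $tg(t/n)-1/3$ and $tg(t/n)$. The product defining
$Z_\zeta(t)$ omits $r$ indices, and each contributes between $1$ and $4/3$ to this sum. As
$\log(1-y)\ge-y-y^2$ for $|y|\le1/2$, we get for $|\zeta|\le1/4$
\[
\log Z_\zeta(t)\ge\zeta r'+\zeta t\big(g(\theta)-g(t/n)\big)-2\zeta^2t,
\qquad\text{where } r\le r'\le2r .
\]
So for $0<\zeta\le1/4$,
\begin{align}
\log Z_\zeta(t)&\ge\zeta r+\tfrac12\zeta t\,(\theta-t/n-4\zeta)
&&\text{if }t\le\theta n,\label{low}\\
\log Z_{-\zeta}(t)&\ge-2\zeta r+\tfrac12\zeta t\,(t/n-\theta-4\zeta)
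&&\text{if }\theta n\le t\le n/4.\label{up}
\end{align}
Put $\eta=j/n$, so that $\beta=\eta^2\theta n\ge1$. Since $\theta n\ge100$, there is a
multiple $\xi$ of $1/n$ in $[\theta/32,\theta/16]$. By Lemma \ref{mart}, with probability at
least $1-3e^{-\beta}$,
\begin{equation}\label{good}
\log Z_\zeta(T_r)<\beta\qquad\text{for all }r\le\rho\text{ and }\zeta\in\{\xi,\eta,-\eta\}.
\end{equation}
Assume this. Each of the three values gives one bound.

\smallskip
(i) If $\rho\ge2$, apply \eqref{low} with $\zeta=\xi$ and $t=T_{\rho-1}=|S|\le\theta n/2$.
It gives $\beta>\xi(\rho-1)+\xi\theta|S|/8$. Hence $|S|\le256\beta/\theta^2$ and
$\rho\le33\beta/\theta$. Both are trivial if $\rho=1$.

\smallskip
(ii) Suppose $T_\rho\le\theta n-8j$. As $T_\rho>\theta n/2$, inequality \eqref{low} gives
$\log Z_\eta(T_\rho)\ge2\eta^2T_\rho\ge\beta$, contrary to \eqref{good}.

\smallskip
(iii) Suppose $T_\rho\ge t:=\lceil\theta n+8j\rceil$. Then $t\le n/4$, and \eqref{up}, (i)
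and $\eta\le\theta/100$ give
\[
\log Z_{-\eta}(t)\ge-2\eta\rho+2\beta\ge\beta .
\]
To pass from $Z_{-\eta}(t)$ to $Z_{-\eta}(T_\rho)$ we multiply by
$e^{-\gl\eta}(1+\frac{\eta n}{n-i})$ for $t\le i<T_\rho$. These factors are at least $1$,
because $\frac n{n-i}\ge g(i/n)\ge\gl+4\eta$ and $e^{\gl\eta}\le1+\gl\eta+4\eta^2$. Again
\eqref{good} is contradicted.

\smallskip
Since $T_\rho=|S|+|C|$, the lemma follows.
\end{proof}

\section{The Emergence of the Giant Component}\label{giant}

We now prove Theorem \ref{main}.

\region{Supercritical region.}
From $g(\theta)=1+\eps$ we get $\eps\le\theta\le2\eps$, $\theta=2\eps+O(\eps^2)$ and
$\mu=1-\eps+O(\eps^2)$. Apply the main lemma with
$j=\lfloor\alpha(n/\eps)^{1/2}/20\rfloor$, for which $\beta=\Theta(\alpha^2)$. Note that
$256\beta/\theta^2=256j^2/(\theta n)\le\min\{\alpha^2/\eps^2,3j\}$. So with probability
$1-e^{-\Omega(\alpha^2)}$, in $M(n,\gl)$,
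\begin{equation}\label{sizes}
|S|\le\min\{\alpha^2/\eps^2,3j\},\qquad\big||C|-\theta n\big|\le11j,\qquad
|n^*-(1-\theta)n|\le8j .
\end{equation}
These imply the three size bounds in the theorem, as well as $n^*\ge n/2$ and
\begin{equation}\label{param}
|\gl n^*/n-\mu|\le\tfrac12\alpha(\eps n)^{-1/2}.
\end{equation}

By Chernoff's bound, a Poisson variable with mean at most $2n$ is within $\alpha\sqrt n$ of
its mean with probability at least $1-2e^{-\alpha^2/6}$. In $M(n,\gl)$, given $S$ and $C$,
the number $J$ of edges of $G$ is Poisson with mean $\gl(n^*)^2/(2n)$. So with probability
$1-e^{-\Omega(\alpha^2)}$ we also have
\begin{equation}\label{edges}
|2J-\gl(n^*)^2/n|\le2\alpha\sqrt n .
\end{equation}
By Lemma \ref{dom}, \eqref{sizes}--\eqref{edges} hold with probability
$1-e^{-\Omega(\alpha^2)}$ in $\PC(n,\gl)$ too.

Let $F$ be a possible value of $S\cup C$ satisfying \eqref{sizes}, with vertex set $W$. The
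event $S\cup C=F$ says precisely that the edges meeting $W$ are those of $F$. By Lemma
\ref{duality}, we can therefore define $\gl^*\le\gl$ on an enlarged probability space so
that, given $S$, $C$ and $\gl^*$, the graph $G$ has the law of $\PC(n^*,\gl^*)$. (If
\eqref{sizes} fails, put $\gl^*=\gl$.) Under that law $J=\lfloor\poi(\gl^*n^*)/2\rfloor$,
so $|2J-\gl^*n^*|\le\alpha\sqrt n+1$ with probability at least $1-2e^{-\alpha^2/6}$.
Together with \eqref{edges} this gives
\[
|\gl^*-\gl n^*/n|\le8\alpha n^{-1/2}\le\tfrac12\alpha(\eps n)^{-1/2}.
\]
Now \eqref{param} gives the bound on $\gl^*$. \qed

\region{Subcritical region.}
We use two classical facts (see \cite{Hof}). For $1/2\le x<1$, the size of the component of
a given vertex of $M(u,x)$ is stochastically at most the total progeny of a $\poi(x)$
branching process. That progeny has mean $1/(1-x)$ and the Borel law
\[
B_x(s)=\frac{e^{-xs}(xs)^{s-1}}{s!}=\Theta\big(s^{-3/2}e^{-\delta(x)s}\big).
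\]
As in \cite{NP}, apply Markov's inequality to the number of vertices in components of size
at least $h$. In $M(u,x)$ this gives
\begin{equation}\label{first}
\Pr[\ell_1\ge h]\le\frac uh\sum_{s\ge h}B_x(s)
=O\Big(\frac{u\,e^{-\delta(x)h}}{\delta(x)\,h^{5/2}}\Big).
\end{equation}
For the lower bound we try successive components, as in \cite{Kim,NP}. Counting trees
replaces the couplings used there, and a supermartingale removes the need to count the
trials. We leave some room in the parameters for the sake of Corollary \ref{cor}.

\begin{lem}\label{sub}
Let $n^{-1/3}\ll\eps\ll1$ and $L=\log(\eps^3n)$. Suppose $n/2\le n'\le n$ and
$|\gl'-(1-\eps)|\le\eps/L$. Then in $M(n',\gl')$, for all $c>0$,
\[
\Pr[\ell_1\ge h_c(\eps)]=O(e^{-c/2}),\qquad
\Pr[\ell_1\le h_{-c}(\eps)]\le e^{-\Omega(e^c)} .
\]
\end{lem}

\begin{proof}
Write $\delta=\delta(1-\eps)=\Theta(\eps^2)$. Since $\delta'(x)=1-1/x$,
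\begin{equation}\label{stable}
\delta(x)=(1+O(1/L))\,\delta\qquad\text{whenever }|x-(1-\eps)|\le3\eps/L .
\end{equation}
For $h=h_c(\eps)$ we have $h\ge L/(2\delta)$ and
$\delta(\gl')h\ge L-2.5\log L+c/2-O(1)$. So \eqref{first} is
$O(n\delta^{3/2}e^{-L-c/2})=O(e^{-c/2})$.

Now let $h=h_{-c}(\eps)$; we may assume $h\ge1$. Put $t_0=\eps n/L$, and condition on
$C_1,\dots,C_r$ with $T_r<t_0$. The rest is $M(u,x)$, where $u=n'-T_r\ge n/4$ and
$x=\gl'u/n'$ lies in the range of \eqref{stable}. Let $X=|C_{r+1}|$, so that
$E[X]\le1/(1-x)\le2/\eps$. The number of edges meeting $s$ given vertices is Poisson with
mean $xs-xs^2/(2u)$. Counting only trees, Cayley's formula gives for $s\le L/\delta$
\begin{align*}
\Pr[X=s]&\ge\binom{u-1}{s-1}s^{s-2}\Big(\frac xu\Big)^{s-1}e^{-xs+xs^2/(2u)}
=B_x(s)\,e^{xs^2/(2u)}\prod_{i=1}^{s-1}\Big(1-\frac iu\Big)\\
&\ge B_x(s)\exp\Big(-\frac{(1-x)s^2}{2u}-\frac{s^3}{u^2}\Big)\ge\frac12B_x(s).
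\end{align*}
The last step holds because the two terms in the exponent are $O(L^2e^{-L})$ and
$O(L^3e^{-2L})$. Sum over $h<s\le h+1/\delta$, noting that $h+1/\delta\le L/\delta$. By
\eqref{stable} the sum is $\Omega(\delta^{-1}(L/\delta)^{-3/2}e^{-\delta h})$. So for an
absolute constant $a>0$,
\[
\Pr[X>h]\ge\gamma:=\frac{ae^cL}{\eps^2n}.
\]
Put $b=\eps\gamma/4$. As $\gamma h\le E[X]\le2/\eps$, we have $bh\le1/2$. Hence
\[
E[e^{bX};X\le h]\le1-\gamma+2bE[X]\le1 .
\]
Thus $e^{bT_r}\,1(|C_1|,\dots,|C_r|\le h)$, stopped once $T_r\ge t_0$, is a supermartingale
starting at $1$. If $\ell_1\le h$, its final value is at least $e^{bt_0}$. Therefore
$\Pr[\ell_1\le h]\le e^{-bt_0}=e^{-ae^c/4}$.
\end{proof}

Take $n'=n$ and $\gl'=\gl$, and apply Lemma \ref{dom}. This gives \eqref{tails}, since for
a constant $K$ we have $\min\{1,Ke^{-c/2}\}\le2e^{-\Omega(c)}$. \qed

\region{Inside the window.}
We first check that \eqref{gauss} holds for $M(n,\gl)$ under the supercritical hypotheses.
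If \eqref{sizes} holds, then $|S|<\eps n/2<|C|$. Given such $S$ and $C$, the graph $G$ is
$M(n^*,x)$ with $x=\gl n^*/n\le1-\eps/2$, by \eqref{param}. As $\delta(x)\ge\eps^2/8$,
inequality \eqref{first} shows that $G$ has a component of size at least $\eps n/2$ with
probability $O(e^{-\eps^3n/16})$. So $C$ is the largest component with probability
$1-e^{-\Omega(\alpha^2)}$, and \eqref{gauss} follows.

Now let $|\gl-1|\le\eps:=Kn^{-1/3}$, where $K$ is a large constant. By adding edges we can
couple the multigraphs so that
\[
M(n,1-\eps)\subseteq M(n,\gl)\subseteq M(n,1+\eps).
\]
Apply Lemma \ref{sub} with $c=L/2$ to the first, and \eqref{gauss} with $\alpha=K$ to the
last. For large $n$ this gives $K^{-2}n^{2/3}\le\ell_1\le3Kn^{2/3}$ in $M(n,\gl)$ with
probability $1-e^{-\Omega(K^{3/2})}$. Lemma \ref{dom} carries this to $\PC(n,\gl)$, and
Theorem \ref{main} is proved. \qed

\begin{proof}[\bf Proof of Corollary \ref{cor}]
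The graph $G(n,p)$ underlies $M(n,\gl')$, where $\gl'=-n\log(1-p)=\gl+O(1/n)$. In the
supercritical case $\theta_{\gl'}=\theta_\gl+O(1/n)$, because $g'\ge1/2$. So the assertions
about $\ell_1$ follow from those proved above for $M(n,\gl')$, using $\alpha/2$ in
\eqref{gauss}.

For $\ell_2$, note that $\eps^*=(1+O(\eps))\eps$. Put $L^*=\log((\eps^*)^3n)$ and take
$\alpha=\frac12\sqrt{L^*}$. With probability $1-o(1)$, \eqref{sizes} holds and $C$ is the
largest component. Then $|S|<h_c(\eps^*)$ and
\[
\ell_1(G)\le\ell_2\le\max\{|S|,\ell_1(G)\}.
\]
Given $S$ and $C$ satisfying \eqref{sizes}, the graph $G$ is $M(n^*,x)$ with
$|x-(1-\eps^*)|\le\eps^*/L^*$, by \eqref{param}. Lemma \ref{sub} for $\eps^*$ gives both
bounds up to an additive $o(1)$, which is absorbed because $c$ is constant.
\end{proof}

\section{Closing Remarks}\label{closing}

Theorem \ref{main} remains true if both $G_{PC}(n,p)$ and $G_{PC}(n^*,p^*)$ are conditioned
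to have an even number of clones. A Poisson variable is even with probability at least
$1/2$. So Lemma \ref{dom} keeps its constant, as each $a$ now arises from one $i$, and the
Poisson tail bound at most doubles. Lemma \ref{duality} becomes shorter, because now
\[
\Pr[J=l]\propto\frac{x^{2l}}{(2l)!}\prod_{i=0}^{m-1}\frac1{2l+2i+1}
\propto\int_0^1\frac{(xy)^{2l}}{(2l)!}(1-y^2)^{m-1}\,dy,
\]
which is already a mixture of the required kind.

The bound $2e^{-\Omega(e^c)}$ in \eqref{tails} is at most $2e^{-e^{c/2}}$ once $c$ exceeds
an absolute constant. This is the form printed in \cite{Kim}. For $c$ near $0$ that form
cannot be taken literally, since it is always below $2/e$. Indeed, let $\eps\to0$ and
$\eps^3n\to\infty$. Keeping Stirling's constant in \eqref{first} shows that in $G(n,p)$
\[
\Pr[\ell_1\le h_{-c}(\eps)]\ge1-\frac{e^c}{4\sqrt\pi}-o(1),
\]
and $1-1/(4\sqrt\pi)>2/e$.

\end{document}
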